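\documentclass[a4paper,12pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\degen}[1]{\mathrm{Degen}_{#1}}
\renewcommand{\emptyset}{\varnothing}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{A short proof of the representation theorem for finite rank dimension groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Maloney and Tikuisis showed that a dimension group of finite rank, and more generally one satisfying certain finiteness conditions, embeds in $\R^n$ so that its ideals and positive cone are described by finite combinatorial data.
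We give a short proof of this theorem.
The coordinates are obtained from the states of the simple subquotients by Riesz's supremum formula, and they form a block triangular system.
We also give a short proof of the companion theorem, which determines when such data define a dimension group.
A few clauses of the original statements need correction, as we show by examples.
\end{abstract}

\section{Introduction}

Dimension groups are the inductive limits of the groups $\Z^r$ with their coordinatewise order.
They owe their place in operator algebras to Elliott's classification of AF algebras \cite{Elliott}, and their place in symbolic dynamics to the work of Krieger \cite{Krieger}.

Effros, Handelman and Shen characterized these groups by unperforation and Riesz interpolation \cite{EHS}.
The simple ones were described by Effros and Shen in finite rank \cite{EffrosShen}, and in general in \cite[Chapter 14]{Goodearl}.
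Maloney and Tikuisis \cite{MT} removed the assumption of simplicity in finite rank.
Their main result, \cite[Theorem 3.2]{MT}, represents the group in $\R^n$ with a cone given by a lattice of subsets of $\{1,\dots,n\}$, and \cite[Theorem 4.2]{MT} says which such models have interpolation.
Tikuisis later used the first theorem to obtain inductive limit decompositions, and found along the way a second proof that the vector space models have interpolation \cite{Tikuisis}.
Moodie and Robert construct ordered vector spaces with interpolation from finitely generated cones \cite[Section 7]{MoodieRobert}.
We know of no proof of the representation theorem other than the original.

This paper gives short proofs of both theorems of \cite{MT}; they appear below as Theorems \ref{Rep} and \ref{Cond}.
The original proof of the first begins with all the extreme states of all the ideals.
It shows, using Edwards' separation theorem and affine approximation, that they can be restricted and glued.
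It then proves that the resulting functionals are linearly independent, by a long induction over a specially constructed ordering of the ideals.

We begin instead with the simple subquotients.
Let $A$ be an ideal with a unique maximal subideal $A^-$, and let $\tau$ be an extreme state of $A/A^-$.
The formula
\[ \hat\tau(g)=\sup\{\tau(x): x\in A,\ 0\leq x\leq g\} \]
extends $\tau$ to the largest ideal on which it has a positive extension.
This extension vanishes on every ideal not containing $A$, so linear independence follows from triangularity.
It is also the smallest positive extension, so any positive functional on any ideal can be exhausted by subtracting multiples of the $\hat\tau$.
These two observations replace Lemmas 3.4--3.6, 3.9 and 3.10, Corollary 3.7 and Proposition 3.11 of \cite{MT}.
The same formula accounts for the behaviour of cyclic subquotients in the second theorem.

The tools are classical.
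The supremum formula goes back to Riesz \cite{Riesz}, and is the usual minimal extension from an ideal of a vector lattice \cite[Chapter 1]{AB}; for extensions of traces from ideals of dimension groups, see \cite[Section 4]{BH}.
The use of irreducible ideals is Birkhoff's \cite{Birkhoff}.
Detecting an element by a maximal ideal that omits it is the device behind the Hahn embedding theorem of Conrad, Harvey and Holland \cite{CHH}; see also \cite{Teller}.

We keep the hypotheses of the representation theorem unchanged, but two clauses of its conclusion are false as printed.
An index set is too large, and the embedding is less rigid than claimed.
Remark \ref{IndexRemark} and Example \ref{NonUnique} give counterexamples, and we prove the corrected clauses, including an exact description of the freedom in the embedding.
Two adjustments to the second theorem are explained in Remark \ref{CondRemark}.
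All references to \cite{MT} are to the arXiv version.

Section \ref{Prelim} lists the standard facts that we use.
Section \ref{Reps} proves the representation theorem, and Section \ref{Interp} the criterion for interpolation.
Sections \ref{Spaces} and \ref{Groups} draw the consequences for real vector spaces and for groups of finite rank.

\section{Preliminaries}\label{Prelim}

\begin{defn}
An \textbf{ordered group} is an abelian group $G$ with a translation invariant partial order such that $G=G^+-G^+$.
It is a \textbf{dimension group} if $Ng\geq0$ implies $g\geq 0$ for integers $N\geq1$ (unperforation), and if whenever $a^1,a^2\leq b^1,b^2$ there is $z$ with $a^1,a^2\leq z\leq b^1,b^2$ (interpolation).
An \textbf{ideal} is an order-convex subgroup $I$ with $I=I^+-I^+$, and an \textbf{order unit} of $I$ is a positive element that generates $I$ as an ideal.
A \textbf{functional} is a homomorphism into $\R$, and a \textbf{state} is a positive functional taking the value $1$ at a fixed order unit.
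\end{defn}

We write $[0,g]$ for $\{x:0\leq x\leq g\}$.
The following facts are standard.

\begin{prop}\label{Facts}
Let $G$ be a dimension group.
\begin{enumerate}
\item[(i)] \cite[Chapter 2]{Goodearl} (Riesz decomposition.) $[0,g+h]=[0,g]+[0,h]$ for $g,h\in G^+$.
\item[(ii)] \cite[Section 5]{Fuchs}, \cite[Chapters 2 and 3]{Goodearl} The ideals form a distributive lattice under $+$ and $\cap$, and $(I+J)^+=I^++J^+$. Ideals of $G$ and quotients by ideals are dimension groups.
\item[(iii)] \cite[Theorem 1.4]{EHS} If $G$ has an order unit, then $g$ is an order unit if and only if $f(g)>0$ for every nonzero positive functional $f$.
\item[(iv)] \cite[Theorem 10.17]{Goodearl} If $G$ has an order unit, its states form a Choquet simplex. In particular, the extreme states are linearly independent, and if they are finite in number then every positive functional is a nonnegative combination of them.
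\end{enumerate}
\end{prop}

Functionals $f_1,\dots,f_m$ on a group are linearly independent exactly when the image of $(f_1,\dots,f_m)$ spans $\R^m$.
A \textbf{real cone} is a set closed under addition and under multiplication by positive reals.

\begin{lemma}\label{Open}
If a subgroup $H$ spans $\R^m$ and $O\subseteq\R^m$ is a nonempty open real cone, then $H\cap O$ generates $O$ as a real cone. In particular, $H\cap O\neq\emptyset$.
\end{lemma}

\begin{proof}
The rational span $\Q H$ is dense, so each point of $O$ is a convex combination of points of $\Q H\cap O$. Each of these has a positive integer multiple in $H$.
\end{proof}

Now let $G$ be a dimension group with finitely many ideals.
Each ideal is generated by finitely many positive elements, so it has an order unit, their sum.
Let $\Lambda$ be the set of nonzero ideals that are not the sum of two smaller ideals.
For $A\in\Lambda$, distributivity shows that $A\subseteq I+J$ forces $A\subseteq I$ or $A\subseteq J$.
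Hence there is a largest ideal $A^*$ not containing $A$:
\begin{equation}\label{Dichotomy}
A\not\subseteq I\iff I\subseteq A^*.
\end{equation}
The ideal $A^-:=A\cap A^*$ is the largest proper subideal of $A$.

Call an ideal $I\neq G$ \textbf{meet-irreducible} if it is not the intersection of two larger ideals; there is then a smallest ideal $I'$ properly containing it.
By \eqref{Dichotomy}, $A^*$ is meet-irreducible and $(A^*)'=A+A^*$.
Every meet-irreducible $I$ is of this form.
Indeed, if $A$ is minimal among the ideals not contained in $I$, then $A\in\Lambda$ and $A^-\subseteq I\subseteq A^*$, so $(I+A)\cap A^*=I$ and hence $I=A^*$.

Following \cite{MT}, let $K_I$ be the intersection of the kernels of all positive functionals that vanish on $I$ and are defined on an ideal properly containing $I$, with $K_G=G$.\footnote{Formula (2.1) of \cite{MT} shows a union and allows the domain to be $I$ itself. The surrounding text specifies an intersection, and the domain must be larger than $I$, since otherwise $K_I=I$ always.}
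The \textbf{degeneracy quotient} of $I$ is $\degen{I}:=K_I/I$.
It is zero unless $I$ is meet-irreducible, and in that case it suffices to use functionals on $I'$.

\section{Representation by minimal extensions}\label{Reps}

Put $[n]:=\{1,\dots,n\}$.
For $S\subseteq[n]$, let $\R^S$ be the space of $x\in\R^n$ that vanish outside $S$.
When a subset $P_S\subseteq S$ (called $P_S^>$ in \cite{MT}) is given, put
\[ O_S:=\{x\in\R^S: x_i>0\ \forall i\in P_S\}. \]

\begin{thm}\label{Rep}
Let $G$ be a dimension group with finitely many ideals, each having finitely many extreme states.
For each ideal $I$, let $\psi_I:\degen{I}\to\R^{k_I}$ be an embedding whose image spans $\R^{k_I}$.
Then there are a homomorphism $\phi=(\phi_1,\dots,\phi_n):G\to\R^n$, a sublattice $\cS$ of $2^{[n]}$, and subsets $P_S\subseteq S$ for $S\in\cS$, with the following properties.
\begin{enumerate}
\item[(i)] $\phi$ is injective and its image spans $\R^n$.
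\item[(ii)] $G^+=\bigcup_{S\in\cS}\phi^{-1}(O_S)$.
\item[(iii)] $S\mapsto I_S:=\phi^{-1}(\R^S)$ is an isomorphism of $\cS$ onto the lattice of ideals.
\item[(iv)] The set of order units of $I_S$ is $\phi^{-1}(O_S)$.
\item[(v)] $\phi(I_S)$ spans $\R^S$, and the images of the order units of $I_S$ generate $O_S$ as a real cone.
\item[(vi)] If $I=I_S$ is meet-irreducible and $I'=I_{S'}$, then $S'\setminus(S\cup P_{S'})$ has $k_I$ elements, and the corresponding coordinates of $\phi$, restricted to $K_I$, induce $\psi_I$.
\end{enumerate}
Moreover, up to a permutation of the indices:
\begin{enumerate}
\item[(a)] $n$, $\cS$ and the sets $P_S$ are determined by the lattice of ideals, the cones of positive functionals on the ideals, the restriction maps between these cones, and the numbers $k_I$.
\item[(b)] $G$ and the $\psi_I$ determine each $\phi_i$ on a subgroup, and any extensions from these subgroups to $G$ may be used. If $i\in\bigcup_SP_S$, then $\phi_i$ is determined up to a positive scalar on the largest ideal where it is positive. Otherwise it is determined by (vi) on one of the groups $K_I$.
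\end{enumerate}
\end{thm}

\begin{remark}\label{IndexRemark}
Let $D_S:=S\cup\bigcup_{T\supset S}P_T$.
The index set in (vi) is $S'\setminus D_S$, whereas \cite{MT} has $[n]\setminus D_S$.
The latter cannot be right.
Give $\Q^3$ the cone
\[ \{x_1>0\}\cup\{x_1=x_2=0,\ x_3\geq0\}. \]
This is a dimension group (for instance by Theorem \ref{Cond}), with ideals $0\subset I_S\subset\Q^3$, and $k_0=0$, $k_{I_S}=1$.
Since $D_\emptyset\subseteq D_S$, these sets cannot have $n$ and $n-1$ elements respectively.
\end{remark}

\begin{example}\label{NonUnique}
In \cite{MT}, $\phi$ is said to be unique up to a permutation, but the freedom in (b) cannot be removed.
Order $\Z^3$ totally by declaring $(a,b,c)\geq0$ when $a+\sqrt2b>0$, or when $a=b=0$ and $c\geq0$.
All degeneracy quotients vanish, and for any $s,t\in\R$ the map
\[ \phi(a,b,c)=(a+\sqrt2b,\ c+sa+tb) \]
satisfies (i)--(vi).
Its image is dense in $\R^2$ for $(s,t)=(0,\sqrt3)$ and not for $(s,t)=(0,0)$, so these two maps are not even linearly equivalent.
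Nor is any choice canonical: the order automorphism $(a,b,c)\mapsto(a,b,c+a)$ never extends linearly to $\R^2$, because $a$ is not a linear combination of $\phi_1$ and $\phi_2$.
\end{example}

The proof of Theorem \ref{Rep} rests on the following lemma.

\begin{lemma}\label{Ext}
Let $\tau$ be a positive functional on an ideal $J$ of a dimension group $G$. For $g\in G^+$ put
\[ \hat\tau(g):=\sup\tau(J\cap[0,g])\in[0,\infty]. \]
\begin{enumerate}
\item[(i)] The elements at which $\hat\tau$ is finite form the positive cone of an ideal $M_\tau\supseteq J$, and $\hat\tau$ defines a positive functional on $M_\tau$ extending $\tau$.
\item[(ii)] Let $f$ be a positive functional on an ideal $I\supseteq J$, and suppose that $f|_J=\sum_{j=1}^m c_j\tau_j$ with $c_j>0$ and $\tau_j$ positive. Then $I\subseteq M_{\tau_j}$ for each $j$, and $f-\sum c_j\hat\tau_j$ is positive on $I$.
\end{enumerate}
\end{lemma}

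\begin{proof}
(i) By Riesz decomposition, $J\cap[0,g+h]=(J\cap[0,g])+(J\cap[0,h])$.
So $\hat\tau$ is additive on $G^+$, and it agrees with $\tau$ on $J^+$.
The set $F$ where it is finite is closed under sums and under passing to smaller positive elements.
Hence $M_\tau:=F-F$ is an ideal with positive cone $F$, to which $\hat\tau$ extends additively.

(ii) Let $g\in I^+$.
The set $J\cap[0,g]$ is upward directed: if $x,y$ belong to it, then so does any $z$ with $x,y\leq z\leq g,x+y$.
The supremum over this set therefore commutes with finite sums, and
\[ \sum c_j\hat\tau_j(g)=\sup f(J\cap[0,g])\leq f(g). \qedhere \]
\end{proof}

Now let $G$ be as in Theorem \ref{Rep}.
For $A\in\Lambda$, fix an order unit of $A$, and let $E_A$ be the set of extreme states of $A$ that vanish on $A^-$.
By Proposition \ref{Facts}(iv), every positive functional on $A$ that vanishes on $A^-$ is a nonnegative combination of $E_A$.
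For $\tau\in E_A$, the extension $\hat\tau$ vanishes on $A^*$, because $A\cap A^*=A^-$.
In particular $A+A^*\subseteq M_\tau$.
It follows that $K_{A^*}$ is the common kernel in $A+A^*$ of the $\hat\tau$, $\tau\in E_A$.

Attach to $A$ a block $B_A$ of indices, labelling the following functionals:
\begin{itemize}
\item $\hat\tau:M_\tau\to\R$ for each $\tau\in E_A$, with index $i_\tau$;
\item the components, in order, of $K_{A^*}\to\degen{A^*}\xrightarrow{\psi_{A^*}}\R^{k_{A^*}}$.
\end{itemize}
Since $\R$ is divisible, each of them extends to a functional on $G$.
Choose any such extensions and call them $\phi_1,\dots,\phi_n$, so that $[n]$ is the disjoint union of the blocks.
For an ideal $I$, put
\begin{equation}\label{Data}
\begin{aligned}
S(I)&:=\bigcup\{B_A: A\in\Lambda,\ A\subseteq I\},\\
P(I)&:=\{i_\tau: A\in\Lambda,\ \tau\in E_A,\ A\subseteq I\subseteq M_\tau\}.
\end{aligned}
\end{equation}

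\begin{lemma}\label{Block}
The $\phi_i$ with $i\in B_A$ have common kernel $A^*$ in $A+A^*$, and they are linearly independent on $A$.
\end{lemma}

\begin{proof}
The functionals $\hat\tau$ cut out $K_{A^*}$, and the others cut out $A^*$ inside it, since $\psi_{A^*}$ is injective.
A linear relation on $A$ thus holds on all of $A+A^*$.
Restricting it to $K_{A^*}$ shows that it involves no component of $\psi_{A^*}$, whose image spans.
What is left is a relation among extreme states of $A$, so it is trivial.
\end{proof}

\begin{prop}\label{Peel}
Every positive functional $f$ on an ideal $I$ is a nonnegative combination of the $\phi_i|_I$ with $i\in P(I)$.
\end{prop}

\begin{proof}
We use induction on the number of subideals of $I$ on which $f$ is nonzero.
If $f\neq0$, let $A$ be a minimal one.
Then $A\in\Lambda$ and $f(A^-)=0$, so $f|_A=\sum c_\tau\tau$ with $c_\tau>0$, summed over some subset of $E_A$.
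By Lemma \ref{Ext}(ii), each $i_\tau$ that occurs lies in $P(I)$, and
\[ f':=f-\sum c_\tau\phi_{i_\tau} \]
satisfies $0\leq f'\leq f$ on $I^+$.
So $f'$ vanishes on every ideal on which $f$ does, and also on $A$.
Apply the induction hypothesis to $f'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Rep}(i)--(vi)]
Let $\cS$ consist of the sets $S(I)$, and put $P_{S(I)}:=P(I)$.
The map $I\mapsto S(I)$ takes sums to unions and intersections to intersections.
We claim that
\begin{equation}\label{Ideals}
I=\phi^{-1}(\R^{S(I)}).
\end{equation}
If $A\not\subseteq I$ then $I\subseteq A^*$, so the block $B_A$ vanishes on $I$. This is one inclusion.
For the other, let $g\notin I$, and take an ideal maximal among those that contain $I$ and omit $g$.
Every larger ideal contains $g$, so this ideal is meet-irreducible, say equal to $A^*$, and $g\in(A+A^*)\setminus A^*$.
By Lemma \ref{Block}, $\phi_i(g)\neq0$ for some $i\in B_A$, and $i\notin S(I)$ since $A\not\subseteq I$.
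This proves \eqref{Ideals}.
Hence (iii) holds, and the case $I=0$ shows that $\phi$ is injective.

Suppose that there is a nontrivial linear relation among the $\phi_i|_I$, $i\in S(I)$.
Choose $A$ minimal such that $B_A$ occurs in it.
If another block $B_C$ occurs, then $C\not\subseteq A$, so $A\subseteq C^*$ and that block vanishes on $A$.
Restricting the relation to $A$ now contradicts Lemma \ref{Block}.
Thus $\phi(I)$ spans $\R^{S(I)}$, which completes (i) and gives the first half of (v).

The $\phi_i$ with $i\in P(I)$ are nonzero and positive on $I$, so (iv) follows from Propositions \ref{Peel} and \ref{Facts}(iii).
Lemma \ref{Open} then gives the rest of (v), and (ii) holds because each positive element is an order unit of some ideal.
Finally, in (vi) we have $I=A^*$ and $S'\setminus S=B_A$, and $B_A\cap P_{S'}=\{i_\tau:\tau\in E_A\}$.
The remaining indices of $B_A$ are those of $\psi_I$.
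\end{proof}

For uniqueness, we show that every representation arises from this construction.

\begin{lemma}\label{Recognize}
Let $f_1,\dots,f_m$ be linearly independent functionals on a dimension group $H$.
Suppose that the order units of $H$ are exactly the elements at which every $f_i$ is strictly positive.
\begin{enumerate}
\item[(i)] The positive functionals on $H$ are the nonnegative combinations of the $f_i$.
\item[(ii)] If $J$ is an ideal and $\tau:=f_i|_J\neq0$, then $M_\tau=H$ and $\hat\tau=f_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By Lemma \ref{Open} there is an order unit $u$.
If $g\geq0$, then $u+Ng$ is an order unit for all $N\geq 1$, so $f_i(g)\geq0$.
Suppose that a functional $f$ is not a nonnegative combination of the $f_i$.
Then it is either independent of them or a combination with a negative coefficient.
In both cases Lemma \ref{Open} provides $g$ with all $f_i(g)>0$ and $f(g)<0$, so $f$ is not positive.

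(ii) By Lemma \ref{Ext}(ii), $\hat\tau$ and $f_i-\hat\tau$ are positive functionals on $H$.
By (i), $\hat\tau$ is a multiple of $f_i$, and the two agree on $J$.
\end{proof}

\begin{prop}\label{Rigid}
Suppose that $\phi$, $\cS$ and $(P_S)$ satisfy (i)--(v) of Theorem \ref{Rep}.
After rescaling coordinates by positive numbers, $[n]$ can be partitioned into blocks $B_A$, $A\in\Lambda$, containing distinct indices $i_\tau$, $\tau\in E_A$, such that $\phi_{i_\tau}$ extends $\hat\tau$, and $\cS$ and $(P_S)$ are given by \eqref{Data}.
\end{prop}

\begin{proof}
Write $S(I)$ for the member of $\cS$ corresponding to $I$, and $P(I)$ for $P_{S(I)}$.
The $\phi_i$ with $i\in S(I)$ are independent on $I$, and the others vanish there.
For each $i$ there is a smallest ideal $A$ with $i\in S(A)$, and it belongs to $\Lambda$; put $i$ in $B_A$.
This gives the first line of \eqref{Data}.

By Lemma \ref{Recognize}(i), an index $i\in S(I)$ lies in $P(I)$ exactly when $\phi_i$ is positive on $I$, and these $\phi_i$ are, up to scalars, the extreme states of $I$.
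So, after rescaling, the $\phi_i|_A$ with $i\in B_A\cap P(A)$ are the elements $\tau$ of $E_A$. This defines $i_\tau$.

Let $A\subseteq I$ and $i\in B_A$.
If $i\in P(I)$, then $\phi_i$ is positive on $A$, so $i=i_\tau$ for some $\tau$.
Lemma \ref{Recognize}(ii) then gives $I\subseteq M_\tau$ and $\phi_i=\hat\tau$ on $I$.
Conversely, if $i=i_\tau$ and $I\subseteq M_\tau$, then $\hat\tau|_I$ is a combination of the $\phi_j$, $j\in P(I)$.
Restricting to $A$ shows that $\phi_i$ occurs in it, so $i\in P(I)$.
This gives the second line of \eqref{Data}, and taking $I=M_\tau$ shows that $\phi_{i_\tau}$ extends $\hat\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Rep}(a) and (b)]
In the situation of Proposition \ref{Rigid}, condition (vi) says that the remaining coordinates in $B_A$ extend the components of $\psi_{A^*}$.
So, up to permutation and rescaling, the maps satisfying (i)--(vi) are exactly those constructed above. This is (b).
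For (a), note that $E_A$ corresponds to the extreme rays of positive functionals on $A$ that restrict to zero on $A^-$, and that $|B_A|=|E_A|+k_{A^*}$.
By Lemma \ref{Ext}, an ideal $I\supseteq A$ lies in $M_\tau$ exactly when $\tau$ is the restriction of a positive functional on $I$.
Hence \eqref{Data} uses only the information listed in (a).
\end{proof}

\section{The criterion for interpolation}\label{Interp}

We now start from the combinatorial data, using the terminology of \cite{MT}.

\begin{defn}
A \textbf{standard triple} $(\cS,(P_S),G)$ consists of a sublattice $\cS$ of $2^{[n]}$ containing $\emptyset$ and $[n]$, subsets $P_S\subseteq S$, and a subgroup $G\subseteq\R^n$ such that $I_S:=G\cap\R^S$ spans $\R^S$ for every $S\in\cS$.
We put $G^+:=\bigcup_{S}(G\cap O_S)$ and $P_S^\geq:=P_S\cup([n]\setminus S)$.
\end{defn}

In this section $R,S,T,W$ always denote members of $\cS$.

\begin{thm}\label{Cond}
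For a standard triple, $(G,G^+)$ is a dimension group whose ideals are the $I_S$ if and only if the following conditions hold.
\begin{enumerate}
\item[(i)] $P^\geq_{S\cup T}=P^\geq_S\cap P^\geq_T$ for all $S,T$.
\item[(ii)] $P_S\not\subseteq R$ whenever $R\subsetneq S$.
\item[(iii)] $I_S+I_T=I_{S\cup T}$ for all $S,T$.
\item[(iv)] If $R$ is maximal among the members of $\cS$ properly contained in $S$, then either
\begin{enumerate}
\item[(a)] the projection of $I_S$ to $\R^{P_S\setminus R}$ is dense, or
\item[(b)] $S\setminus R=\{k\}$, and $T\setminus\{k\}\in\cS$ for every $T\supseteq S$ with $k\in P_T$.
\end{enumerate}
\end{enumerate}
Conditions (i) and (ii) alone imply that $(G,G^+)$ is an unperforated ordered group whose ideals are the $I_S$.
\end{thm}

\begin{remark}\label{CondRemark}
In \cite{MT} the last assertion is made for all standard triples, but it fails when $n=1$ and $P_{\{1\}}=\emptyset$.
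Also, (iv)(a) is stated there with $\R^{S\setminus R}$.
That stronger condition is not necessary, as is shown by the simple dimension group $\Q\times\Z$ with cone $\{0\}\cup\{x_1>0\}$.
\end{remark}

For any standard triple, $G\cap O_S\neq\emptyset$ by Lemma \ref{Open}, and
\begin{equation}\label{Unit}
Nu\pm h\in O_S\quad\text{for }u\in G\cap O_S,\ h\in I_S\text{ and large }N.
\end{equation}
Let $\supp g$ be the smallest $S\in\cS$ with $g\in I_S$.

Assume (i) and (ii) for the moment.
As in \cite{Tikuisis}, let $Z_i$ be the largest $S$ with $i\notin S$, and let $Y_i\supseteq Z_i$ be the largest $S$ with $i\in P^\geq_S$.
By (i), $i\in P_S$ if and only if $S\subseteq Y_i$ and $S\not\subseteq Z_i$.
Put
\[ C_i:=\{g\in G: g_i>0\text{ if }g\in I_{Y_i}\setminus I_{Z_i}\}. \]
This set is invariant under translation by $I_{Z_i}$, and it is all of $G$ if $Y_i=Z_i$.

\begin{lemma}\label{Local}
Assume (i) and (ii). Then $G^+=\bigcap_iC_i$.
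Furthermore, suppose that $g,h\in C_i$ for all $i\notin S$, and let $T=S\cup\supp g\cup\supp h$.
Then $g_i+h_i>0$ for $i\in P_T\setminus S$, and $T=S\cup\supp(g+h)$.
\end{lemma}

\begin{proof}
If $g\in G\cap O_W$ then $P_W\subseteq\supp g\subseteq W$, so $W=\supp g$ by (ii).
Thus $g\in G^+$ exactly when $g_i>0$ for all $i\in P_{\supp g}$, which says that $g\in\bigcap C_i$.

If $i\in P_T\setminus S$, then $g$ and $h$ both lie in $I_{Y_i}$, and they do not both lie in $I_{Z_i}$.
So $g_i+h_i>0$.
Hence $P_T\subseteq S\cup\supp(g+h)\subseteq T$, and (ii) gives equality on the right.
\end{proof}

\begin{proof}[Proof of the last assertion of Theorem \ref{Cond}]
Take $S=\emptyset$ in Lemma \ref{Local}.
For $g,h\in G^+$ we get $g+h\in G^+$ and $\supp(g+h)=\supp g\cup\supp h$.
So $G^+$ defines a partial order, clearly unperforated, in which each $I_S$ is convex.
By \eqref{Unit}, $I_S$ is an ideal and each element of $G\cap O_S$ is an order unit of it.
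Given any ideal $J$, choose $u\in J^+$ with maximal support $S$.
Then $J^+\subseteq I_S$, and $u$ generates $I_S$, so $J=I_S$.
\end{proof}

\begin{proof}[Proof of necessity]
The map $S\mapsto I_S$ is an order isomorphism onto the lattice of ideals, which gives (iii).
By \eqref{Unit}, the elements of $G\cap O_S$ are order units of $I_S$.
There are no others, since a positive element lies in some $O_T$ and generates only one ideal.
So Lemma \ref{Recognize} applies to $I_S$, and $P^\geq_S$ is the set of coordinates that are positive functionals on $I_S$.
Now (i) follows from $I_{S\cup T}^+=I_S^++I_T^+$.
If $R\subseteq S$ and $P_S\subseteq R$, then $P_S\subseteq P_R$ by (i), so an order unit of $I_R$ is one of $I_S$, and $R=S$. This is (ii).

For (iv), suppose that (a) fails.
We first recover the familiar fact (compare \cite[Chapter 14]{Goodearl}) that the simple dimension group $Q:=I_S/I_R$ must be cyclic.
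By Kronecker's theorem, a non-dense subgroup of $\R^m$ is sent into $\Z$ by some nonzero linear form.
So some nonzero combination $f$ of the coordinates in $P_S\setminus R$ is integer-valued on $Q$.
Changing its sign if necessary, we may assume that $f$ takes a positive value on $Q^+$.
As $f$ is a difference of positive functionals, $f^+(g):=\sup f([0,g])$ is a nonnegative integer for $g\in Q^+$, and $f^+$ is additive by Riesz decomposition.
Every nonzero element of $Q^+$ is an order unit, so $f^+>0$ on $Q^+\setminus\{0\}$.
If $e$ minimizes $f^+$ on this set, then $[0,e]=\{0,e\}$, and Riesz decomposition gives $Q=\Z e$.

Since the image of $Q$ spans $\R^{S\setminus R}$, we have $S\setminus R=\{k\}$, and the $k$th coordinate takes a discrete set of values on $I_S$.
Let $T\supseteq S$ with $k\in P_T$, and let $u$ be an order unit of $I_T$.
By Lemma \ref{Recognize}(ii),
\[ u_k=\sup\{x_k: x\in I_S\cap[0,u]\}, \]
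and by discreteness the supremum is attained at some $x$.
Then $u-x$ is an order unit of some $I_W$ with $W\subseteq T$, and its $k$th coordinate is zero, so $k\notin P_W$.
But $k\in P_W^\geq$ by (i), so $k\notin W$.
Since $u\in I_{S\cup W}$, we have $T=S\cup W$.
Thus $T\setminus\{k\}=R\cup W\in\cS$, which is (b).
\end{proof}

\begin{proof}[Proof of sufficiency]
Let $a^1,a^2\leq b^1,b^2$.
Call $z\in G$ \emph{good at $i$} if all four elements $z-a^s$ and $b^t-z$ lie in $C_i$.
By Lemma \ref{Local}, an element that is good at every index is an interpolant.
Suppose that $z$ is good at all $i\notin S$, which is vacuous for $S=[n]$.
If $S\neq\emptyset$, let $R\subsetneq S$ be maximal and put $B:=S\setminus R$.
Translating $z$ by an element of $I_S$ preserves goodness at each $i\notin S$, because $S\subseteq Z_i$.
By induction, it is enough to find such a translate that is good on $B$.

By maximality of $R$, every member of $\cS$ contains $B$ or is disjoint from it.
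Hence all $i\in B$ have the same set $Z_i=:Z$, and $R\subseteq Z$.
Also, if $i\in B$ and $Y_i\neq Z$, then $Y_i\supseteq Z\cup B\supseteq S$, so $i\in P_S$.
Only the indices $i\in P_S\setminus R$ therefore need attention.
For these, call $a^s$ or $b^t$ \emph{$i$-relevant} if it is congruent to $z$ modulo $I_{Y_i}$.
Only the $i$-relevant elements affect goodness at $i$, and relevance is unchanged when $z$ is translated by $I_S\subseteq I_{Y_i}$.

\emph{Case 1: $b^t-a^s\in I_Z$ for some $s,t$.}
Lemma \ref{Local}, applied to $z-a^s$ and $b^t-z$, gives $z-a^s\in I_{S\cup Z}$, which is $I_S+I_Z$ by (iii).
Translate $z$ so that $z\equiv a^s\equiv b^t$ modulo $I_Z$.
Each of the four differences is then congruent modulo $I_Z$ to an element of $G^+$, so $z$ is good on $B$.

\emph{Case 2: no $b^t-a^s$ lies in $I_Z$, and (iv)(a) holds.}
If $a^s$ and $b^t$ are both $i$-relevant, then $b^t-a^s\in I_{Y_i}\setminus I_Z$, so $a^s_i<b^t_i$.
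By density we can translate $z$ so that, for all $i\in P_S\setminus R$ at once, $z_i$ is strictly above the $i$-relevant $a^s_i$ and strictly below the $i$-relevant $b^t_i$.
Then $z$ is good on $B$.

\emph{Case 3: (iv)(b) holds, with $B=\{k\}$.}
By (ii), $k\in P_S$, so $S\subseteq Y_k$, and (b) gives $Y_k\setminus\{k\}=Z$.
Hence $I_{Y_k}=I_S+I_Z$, and $C_k$ contains every $g$ with $g_k\geq0$.
If neither $a^s$ is $k$-relevant, translate $z$ so that $z_k<b^1_k,b^2_k$.
Otherwise choose a $k$-relevant $a^s$ with $a^s_k$ largest, and translate $z$ so that $z\equiv a^s$ modulo $I_Z$.
Then $b^t-z\equiv b^t-a^s\in C_k$ for both $t$, and $z_k\geq a^r_k$ for each $k$-relevant $a^r$.
In either event $z$ is good at $k$.
\end{proof}

\section{Finite dimensional ordered real vector spaces}\label{Spaces}

We recover \cite[Corollary 5.2]{MT}.

\begin{cor}\label{Real}
The isomorphism classes of $n$-dimensional ordered real vector spaces with interpolation correspond bijectively to the pairs $(\cS,(P_S))$ on $[n]$ that satisfy (i) and (ii) of Theorem \ref{Cond}, taken up to permutations of $[n]$.
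\end{cor}

\begin{proof}
For $G=\R^n$, conditions (iii) and (iv)(a) are automatic, so each such pair gives a space with interpolation.
Conversely, let $V$ be such a space.
Its ideals are subspaces, so they form a distributive lattice of finite length, which is therefore finite.
A positive functional on an ideal is additive and monotone on $\R v$ for each $v\geq0$ in that ideal, so it is linear.
Thus each ideal has finitely many extreme states, and each $K_I$ is a subspace.
Take the $\psi_I$ to be linear isomorphisms, and use linear extensions in the construction of $\phi$.
Then $\phi$ is a linear isomorphism, and the resulting pair satisfies (i) and (ii) by Theorem \ref{Cond}.
Finally, $V$ determines the pair by Proposition \ref{Rigid}, since $|B_A|=\dim A/A^-$.
\end{proof}

\section{Finite rank dimension groups}\label{Groups}

By Theorems \ref{Rep} and \ref{Cond} and Corollary \ref{Real}, every group as in Theorem \ref{Rep} is a subgroup, with the induced order, of a finite dimensional ordered real vector space with interpolation.
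Example \ref{NonUnique} shows that isomorphic groups can give subgroups that are not linearly equivalent.
The equivalence relation in \cite[Corollary 6.2]{MT} is therefore too fine, and we replace it as follows.

\begin{cor}
Up to isomorphism, the finite rank dimension groups are the groups $(G,G^+)$ of finite rank that come from standard triples satisfying (i)--(iv) of Theorem \ref{Cond}.
A group isomorphism $\theta:G\to\tilde G$ between two of these is an order isomorphism if and only if it carries the family $\{I_S\}$ onto the family $\{\tilde I_S\}$, and there are a bijection $\sigma:\bigcup P_S\to\bigcup\tilde P_S$ and numbers $c_i>0$ such that, for each $i\in\bigcup P_S$,
\[ \theta(I_{Y_i})=\tilde I_{\tilde Y_{\sigma(i)}}\quad\text{and}\quad\theta(g)_{\sigma(i)}=c_ig_i\quad\forall g\in I_{Y_i}. \]
\end{cor}

\begin{proof}
Quotients by ideals are torsion-free, so in a dimension group of finite rank the chains of ideals have bounded length, and there are finitely many ideals.
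The rank also bounds the number of extreme states of each ideal.
Theorem \ref{Rep} thus applies, with $\psi_I$ the natural map into $\degen{I}\otimes\R$, and Theorem \ref{Cond} gives the first statement.

By Proposition \ref{Rigid}, the coordinates $i\in\bigcup P_S$, restricted to $I_{Y_i}$, are up to positive scalars the functionals $\hat\tau:M_\tau\to\R$.
These depend only on the order, so the stated condition is necessary.
Conversely, $I_{Z_i}$ is the largest $I_S\subseteq I_{Y_i}$ on which the $i$th coordinate vanishes, so the condition gives $\theta(C_i)=\tilde C_{\sigma(i)}$.
All other indices have $C_i=G$, and likewise in $\tilde G$.
Hence $\theta(G^+)=\tilde G^+$ by Lemma \ref{Local}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB}
C.~D. Aliprantis and O.~Burkinshaw.
\newblock {\em Positive Operators}.
\newblock Academic Press, Orlando, 1985.

\bibitem{BH}
S.~Bezuglyi and D.~Handelman.
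\newblock Measures on Cantor sets: the good, the ugly, the bad.
\newblock arXiv:1201.1953.

\bibitem{Birkhoff}
G.~Birkhoff.
\newblock Rings of sets.
\newblock {\em Duke Math. J.}, 3:443--454, 1937.

\bibitem{CHH}
P.~Conrad, J.~Harvey, and C.~Holland.
\newblock The Hahn embedding theorem for abelian lattice-ordered groups.
\newblock {\em Trans. Amer. Math. Soc.}, 108:143--169, 1963.

\bibitem{EHS}
E.~G. Effros, D.~E. Handelman, and C.-L. Shen.
\newblock Dimension groups and their affine representations.
\newblock {\em Amer. J. Math.}, 102(2):385--407, 1980.

\bibitem{EffrosShen}
E.~G. Effros and C.-L. Shen.
\newblock The geometry of finite rank dimension groups.
\newblock {\em Illinois J. Math.}, 25(1):27--38, 1981.

\bibitem{Elliott}
G.~A. Elliott.
\newblock On the classification of inductive limits of sequences of semisimple finite-dimensional algebras.
\newblock {\em J. Algebra}, 38(1):29--44, 1976.

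\bibitem{Fuchs}
L.~Fuchs.
\newblock Riesz groups.
\newblock {\em Ann. Scuola Norm. Sup. Pisa (3)}, 19:1--34, 1965.

\bibitem{Goodearl}
K.~R. Goodearl.
\newblock {\em Partially Ordered Abelian Groups with Interpolation}.
\newblock Mathematical Surveys and Monographs 20, American Mathematical Society, Providence, RI, 1986.

\bibitem{Krieger}
W.~Krieger.
\newblock On dimension functions and topological Markov chains.
\newblock {\em Invent. Math.}, 56(3):239--250, 1980.

\bibitem{MT}
G.~R. Maloney and A.~Tikuisis.
\newblock A classification of finite rank dimension groups by their representations in ordered real vector spaces.
\newblock {\em J. Funct. Anal.}, 260:3404--3428, 2011. arXiv:1010.0234.

\bibitem{MoodieRobert}
M.~Moodie and L.~Robert.
\newblock Cones of traces arising from AF C$^*$-algebras.
\newblock arXiv:2009.09033.

\bibitem{Riesz}
F.~Riesz.
\newblock Sur quelques notions fondamentales dans la th\'eorie g\'en\'erale des op\'erations lin\'eaires.
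\newblock {\em Ann. of Math. (2)}, 41:174--206, 1940.

\bibitem{Teller}
J.~R. Teller.
\newblock On partially ordered groups satisfying the Riesz interpolation property.
\newblock {\em Proc. Amer. Math. Soc.}, 16:1392--1400, 1965.

\bibitem{Tikuisis}
A.~Tikuisis.
\newblock Finite dimensional ordered vector spaces with Riesz interpolation and Effros-Shen's unimodularity conjecture.
\newblock arXiv:1110.6851.

\end{thebibliography}

\end{document}
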